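# The sharp dispersion threshold for the two-speed stochastic Klein–Gordon system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two fractional Klein–Gordon equations on $\mathbb T^3$ with dispersion exponent $\alpha$ and distinct speeds, coupled by $u_1u_2$ and driven by space-time white noises. Zhao proved that the Galerkin approximations converge, without renormalization, for $12/13<\alpha\le1$, and left the optimal threshold open. We prove convergence for all $3/4<\alpha\le 1$, for rougher data, and with no decay assumption on the correlation between the noises. For every $\alpha\le3/4$ we construct nested Galerkin projections along which the solutions diverge in arbitrarily short time. Thus all admissible approximations converge if and only if $\alpha>3/4$.

## 1. Introduction

Fix $0<\alpha\le1$ and distinct speeds $c_1,c_2>0$. On $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$ consider
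$$L_ju_j=u_1u_2+\xi_j,\qquad L_j=\partial_t^2+1+c_j^2(-\Delta)^\alpha,\qquad j=1,2.\tag{1.1}$$
Write $\omega_j(n)=(1+c_j^2|n|^{2\alpha})^{1/2}$ and $j'=3-j$. The noises are $\xi_j=\sum_n\dot\beta_{j,n}e^{in\cdot x}$. The $\beta_{j,n}$ are jointly Gaussian Brownian motions with $\beta_{j,-n}=\overline{\beta_{j,n}}$ and
$$\mathbb E\,\beta_{j,n}(t)\beta_{j,k}(s)=\mathbf 1_{n+k=0}\,(t\wedge s),\qquad \mathbb E\,\beta_{1,n}(t)\beta_{2,k}(s)=\mathbf 1_{n+k=0}\,\mathsf R(n)\,(t\wedge s).$$
Necessarily $|\mathsf R|\le1$. Independent noises correspond to $\mathsf R=0$, and identical noises to $\mathsf R=1$.

Following [Z1], call a sequence of Fourier multipliers $(\pi_\Lambda)_{\Lambda\in\mathbb N}$ *admissible* if its symbols $\chi_\Lambda$ are finitely supported and uniformly bounded, satisfy $\chi_\Lambda(-n)=\overline{\chi_\Lambda(n)}$, and tend to $1$ pointwise. For real data $y=(y_1,y_2)\in\mathcal H^s=(H^s\times H^{s-\alpha})^2$, the Galerkin system is
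$$L_ju_{j,\Lambda}=\pi_\Lambda(u_{1,\Lambda}u_{2,\Lambda}+\xi_j),\qquad (u_{j,\Lambda},\partial_tu_{j,\Lambda})|_{t=0}=\pi_\Lambda y_j.\tag{1.2}$$
Let $I_j$ be the Duhamel operator of $L_j$, and put
$$\Psi_{j,\Lambda}=I_j\pi_\Lambda\xi_j,\qquad V_{j,\Lambda}=I_j\pi_\Lambda\big(\Psi_{1,\Lambda}\Psi_{2,\Lambda}-\mathbb E[\Psi_{1,\Lambda}\Psi_{2,\Lambda}]\big).$$

### Previous results

Zhao [Z1, Theorems 2.2 and 2.12] proved local-in-time convergence of (1.2) under three assumptions:

- $12/13<\alpha\le1$;
- $s>3/2-\alpha$;
- $|\mathsf R(n)|\lesssim(1+|n|)^{-\kappa}$ for some $\kappa>3-3\alpha$.

The proof adapts the paracontrolled method of Gubinelli, Koch and Oh [GKO], and the optimal threshold is stated there as an open problem. The sequel [Z2] isolates the operator estimates, which in this setting require $\alpha>6/7$. The paper [Z3] treats a wave–Klein–Gordon system on $\mathbb R^3$ with classical dispersion. To my knowledge, $\alpha>12/13$ is the best range previously known for (1.1).

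### New results

**Theorem A.** *Let $3/4<\alpha\le1$, let $s>(3-\alpha)/4$, and let $\mathsf R$ be arbitrary. For each $M>0$ there is a random time $T>0$, with $\mathbb E\,T^{-p}<\infty$ for all $p$, and for each $y$ with $\|y\|_{\mathcal H^s}\le M$ there is a process $u$, such that the following hold for all $r<2\alpha-3/2$.*

*(a) For every admissible sequence, $u_\Lambda$ exists on $[0,T]$ with probability tending to one, and $u_\Lambda\to u$ in probability in $C([0,T];H^{r-\alpha})$. Moreover $u_\Lambda-\Psi_\Lambda-V_\Lambda$ converges in probability in $C([0,T];H^r)$. Neither $T$ nor $u$ depends on the sequence.*

*(b) If $\chi_\Lambda(n)=1$ for $|n|\le\Lambda$, these convergences hold almost surely.*

*(c) In the same senses, $\pi_\Lambda(u_{1,\Lambda}u_{2,\Lambda})$ converges in $\mathcal D'((0,T)\times\mathbb T^3)$ to a limit $\mathcal N$, and $L_ju_j=\mathcal N+\xi_j$. Almost surely, $y\mapsto u$ is Lipschitz.*

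**Theorem B.** *Let $0<\alpha\le3/4$ and $\mathsf R=0$. There are times $T_\Lambda\le1/\Lambda$ and increasing finite symmetric sets $E_\Lambda\subset\mathbb Z^3$, containing $\{|n|\le\Lambda\}$, with the following property. Take $\chi_\Lambda=\mathbf 1_{E_\Lambda}$. For every $y\in\mathcal H^\alpha$, with probability tending to one, the spatial mean of $u_{1,\Lambda}$ or $u_{2,\Lambda}$ reaches absolute value $2\Lambda$ by time $T_\Lambda$.*

*In particular, no subsequence converges in probability in $C([0,T];\mathcal D')$ for any random $T>0$.*

Theorem A weakens all three assumptions of [Z1]. The cutoffs in Theorem B satisfy the hypothesis of Theorem A(b), so the exponent $3/4$ cannot be lowered, even for zero data.

Two remarks on scope are in order.

1. Theorem B uses specially chosen projections. For projections onto balls we prove only that the cubic Picard term diverges (Proposition 12). We make no claim about renormalized versions of (1.1).

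2. In [Z1], almost sure convergence of the stochastic data is asserted for every admissible sequence. This needs a restriction such as the one in (b). To see this, list, for each dyadic $N$ in turn, all even symbols equal to $1$ on $|n|<N$, to $\pm1$ on $N\le|n|<2N$, and to $0$ elsewhere. For fixed $t>0$, two symbols in the $N$th group give values of $\Psi_{j,\Lambda}(t,0)$ that differ by order $N^{3-\alpha}$. So $\Psi_{j,\Lambda}(t)$ is almost surely unbounded in the Hölder space $\mathcal C^{\alpha-3/2-}$.

### Method

We expand the solution to third order, in the manner of [Bo2, DD], and use no paracontrolled ansatz. The remainder is measured in a Bourgain norm [Bo1] with one full power of the modulation, together with a separate dyadic $L^4$ norm. The main new estimate, Proposition 11, shows that the random linear operator gains more $L^4$ integrability than the Strichartz inequality provides.

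The use of random matrix bounds in Bourgain spaces follows [DNY, Br, OWZ]; see also [K]. The role of the speed gap, and the use of two-center coordinates for lattice counting, come from [Z1]. Theorem B uses a normal-form computation in the spirit of [S]. It shows that high modes create an unstable mass term proportional to $t\sum|n|^{-4\alpha}$.

## 2. Space-time Fourier analysis

Until Section 7 we assume $3/4<\alpha\le1$, and we put
$$D=3/\alpha\in[3,4),\qquad \delta=2-D/2\in(0,\tfrac12].$$

### Frequencies

We regard time as a variable on the circle $(-\pi,\pi]$ and use Fourier series on $\mathbb T^4$. We write $\|\cdot\|_p$ for the $L^p(\mathbb T^4)$ norm with normalized measure. For $\zeta=(\tau,n)\in\mathbb Z\times\mathbb Z^3$ set
$$\langle\zeta\rangle=1+|\tau|+|n|^\alpha,\qquad m_j(\zeta)=1+\big||\tau|-\omega_j(n)\big|,\qquad g_j(\zeta)=\frac1{\langle\zeta\rangle\, m_j(\zeta)}.$$
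The letters $\lambda,\mu,\nu$ denote dyadic numbers $\ge1$. Let $S_\mu=\{\mu\le\langle\zeta\rangle<2\mu\}$. This set has $O(\mu^{D+1})$ points and involves $O(\mu^D)$ spatial frequencies. We write $P_E$ for the sharp Fourier projection onto $E$, and $P_\mu=P_{S_\mu}$.

Since $|\omega_j(n)-\omega_j(k)|\le c_j|n-k|^\alpha$ and $1+|\omega_1(n)-\omega_2(n)|\sim1+|n|^\alpha$, we have
$$\sum_\tau m_j(\tau,n)^{-2}\lesssim1,\qquad |m_j(\eta)-m_j(\eta')|\lesssim\langle\eta+\eta'\rangle,\qquad m_1(\eta)+m_2(\eta)\sim\langle\eta\rangle.\tag{2.1}$$
Hence there are constants $c_0>0$ and $K$ with the following property. If $\langle\eta\rangle\ge K\langle\eta+\eta'\rangle$, then $\langle\eta'\rangle\sim\langle\eta\rangle$ and, for each $j$,
$$m_j(\eta)\ge c_0\langle\eta\rangle\quad\text{or}\quad m_{j'}(\eta')\ge c_0\langle\eta'\rangle.\tag{2.2}$$
We write $\lambda\gg\mu$ for $\lambda\ge2K\mu$. In case distinctions, $\lambda\lesssim\mu$ denotes the opposite case.

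Let $Q_j$ be the projection onto $\{m_j(\zeta)\ge c_0\langle\zeta\rangle\}$. For $\lambda\gg\mu$, (2.1) and (2.2) give
$$P_\mu(ff')=P_\mu\big(Q_jf\cdot f'+f\cdot Q_{j'}f'-Q_jf\cdot Q_{j'}f'\big)\qquad\text{if }f=P_\lambda f,\tag{2.3}$$
$$\sum_{\eta\in S_\lambda}m_j(\eta)^{-2}m_{j'}(\zeta-\eta)^{-2}\lesssim\lambda^{D-2}\qquad\text{if }\zeta\in S_\mu.\tag{2.4}$$

### Cutoffs and small losses

Fix a small $\varepsilon>0$. In Sections 3–5, $\pi$ is a multiplier whose symbol $\chi$ is finitely supported and satisfies $\chi(-n)=\overline{\chi(n)}$. Constants depend on $\chi$ only through an upper bound for
$$\|\chi\|_*=\sup_n\,(1+|n|^\alpha)^{-\varepsilon}|\chi(n)|.$$
Allowing this slight growth will let us deduce convergence from uniform bounds.

We write $A\lessapprox B$ if $A\lesssim_\varepsilon N^{C\varepsilon}B$, where $N$ is the largest dyadic scale in the estimate and $C$ is absolute. If $A$ is random, this means that the bound holds for the $L^p(\mathbb P)$ norm of $A$, for every finite $p$. Every infinite dyadic sum below carries a negative power of its largest scale, so it converges once $\varepsilon$ is small.

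### Propagators

Fix a real $\theta\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$. Multiplication by $\theta(t)$ is bounded in every norm $\|\langle\zeta\rangle^am_j^b\hat f\|_{\ell^2}$, because shifting $\tau$ by $\sigma$ changes the weight by at most a power of $1+|\sigma|$.

For real $b$ let $k_b(t)=\mathbf 1_{t\ge0}\,\theta(t)\sin(bt)/b$. Then $|k_b|\lesssim(1+|b|)^{-1}$, and $(\partial_t^2+b^2)k_b$ is a measure of bounded mass. Therefore
$$|\hat k_b(\tau)|\lesssim\big(1+||\tau|-|b||\big)^{-1}(1+|\tau|+|b|)^{-1}.\tag{2.5}$$
Let $G_j$ act on the $n$th spatial mode by $F\mapsto\int k_{\omega_j(n)}(t-s)F(s)\,ds$, with convolution taken on the circle. It is a Fourier multiplier with symbol $O(g_j)$. If $F$ is supported in $0\le t\le1$, then $G_jF$ is supported in $0\le t\le2$ and equals $I_jF$ on $[0,\frac12]$.

### Three lemmas

**Lemma 1 (counting).** *For all $i,j\in\{1,2\}$, all $\zeta$ and all $\lambda$,*
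$$\sum_{\eta\in S_\lambda}\frac1{m_i(\eta)\,m_j(\zeta-\eta)}\lesssim\lambda^{D-1}\log^2(2\lambda)\Big(1+\frac\lambda{\langle\zeta\rangle}\Big)^{1/\alpha}.$$

*Proof.* Write $\zeta=(\tau,n)$ and $R=(2\lambda)^{1/\alpha}$, so that $R^{3-\alpha}\sim\lambda^{D-1}$. For real $a,b$,
$$\sum_{|\sigma|\le2\lambda}\frac1{(1+|\sigma-a|)(1+|\sigma-b|)}\lesssim\frac{\log(2\lambda)}{1+|a-b|}.$$
So it suffices to bound, for each choice of signs,
$$J=\sum_{|k|\le R}\frac1{1+|\tau-\Phi(k)|},\qquad\Phi(x)=\pm\omega_i(x)\pm\omega_j(n-x).$$
The function $\Phi$ is uniformly Lipschitz on $\mathbb R^3$ and varies by $O(\lambda)$ on $|x|\le R$. Split its range into unit intervals and replace lattice points by unit cubes. This gives $J\lesssim\log(2\lambda)\,\mathcal V(R+1)$, where
$$\mathcal V(\rho)=\sup_a\operatorname{vol}\{|x|\le\rho:\ |\Phi(x)-a|\le C\}.$$

For $n\ne0$ use the coordinates $r=|x|$ and $h=|n-x|$. The volume element is $2\pi rh\,dr\,dh/|n|$, and $|h-|n||\le\rho$. Since $\omega_i'(r)\gtrsim\rho^{\alpha-1}$ on $[1,\rho]$, for fixed $h$ the permitted values of $r$ have measure $O(\rho^{1-\alpha})$. Thus
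$$\mathcal V(\rho)\lesssim\rho^{3-\alpha}(1+\rho/|n|)\qquad(\rho\ge1,\ n\neq0).\tag{2.6}$$

Suppose first that $i\ne j$ or that the signs agree, so that $\pm c_i\pm c_j\ne0$. The radial derivative of $\Phi$ is $\alpha|x|^{\alpha-1}(\pm c_i\pm c_j+o(1))$ as $|x|/(1+|n|)\to\infty$. By polar coordinates, the region $|x|\ge C_1(1+|n|)$ contributes $O(R^{3-\alpha})$ to $\mathcal V(R+1)$ if $C_1$ is large. The remaining region contributes $O(R^{3-\alpha})$ by (2.6), or $O(1)$ if $n=0$.

Suppose next that $i=j$ and the signs differ. Then $|\Phi|\le c_i|n|^\alpha$. If $\langle\zeta\rangle\ge2(1+c_i)|n|^\alpha$, then $1+|\tau-\Phi|\ge\langle\zeta\rangle/2$, so $J\lesssim\lambda^D/\langle\zeta\rangle$, which suffices. Otherwise $n\ne0$ and $R/|n|\lesssim(\lambda/\langle\zeta\rangle)^{1/\alpha}$, and we use (2.6). ∎

**Lemma 2 (Strichartz).** $\ \|P_\mu v\|_4\lesssim\mu^{(D-1)/4}\log^{1/2}(2\mu)\,\|m_j^{1/2}\hat v\|_{\ell^2(S_\mu)}$. *Here $(D-1)/4=3/4-\delta/2$.*

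*Proof.* We may assume that $\hat v$ is supported in $S_\mu$ and in one closed orthant of $\mathbb Z^4$. Then $\widehat{v^2}$ is supported where $\langle\zeta\rangle\ge\mu$. By Cauchy–Schwarz,
$$\|v^2\|_2^2\le\|m_j^{1/2}\hat v\|_{\ell^2}^4\sup_{\langle\zeta\rangle\ge\mu}\sum_{\eta\in S_\mu}\frac1{m_j(\eta)\,m_j(\zeta-\eta)}.$$
Now apply Lemma 1. ∎

**Lemma 3 (low–high nonresonance).** *Let $\alpha<1$ and let $K$ be large enough. If $\eta\in S_\nu$, $\zeta-\eta\in S_\lambda$ and $\lambda\gg\nu$, then for all $i,j$,*
$$m_i(\zeta)+m_j(\zeta-\eta)+m_{j'}(\eta)\gtrsim\nu.$$

*Proof.* For $i\ne j$ this follows from (2.2). Let $i=j$, $\zeta=(\tau,n)$ and $\eta=(\sigma,k)$. Suppose that all three terms are at most $c\nu$, with $c$ small. Then $|\sigma|\sim\nu$ and $|\tau|\sim|n|^\alpha\sim\lambda$, with constants independent of $c$ and $K$. In particular $\tau$ and $\tau-\sigma$ have the same sign, and $|k|\le|n|/2$. By the mean value theorem,
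$$|\sigma|=\big||\tau|-|\tau-\sigma|\big|\le2c\nu+|\omega_j(n)-\omega_j(n-k)|\le2c\nu+C\nu(\nu/\lambda)^{1/\alpha-1}.$$
This is a contradiction for small $c$ and large $K$. ∎

## 3. The solution space

For $0\le\gamma<\delta$ define
$$\|v\|_{X_j}=\|m_j\hat v\|_{\ell^2},\qquad\|v\|_{Z_j^\gamma}=\|\langle\zeta\rangle^\gamma m_j\hat v\|_{\ell^2}+\sup_\mu\mu^{\gamma/2-1/4}\|P_\mu v\|_4,$$
and let $Z^\gamma=Z_1^\gamma\times Z_2^\gamma$. These are Banach spaces. By (2.1) and Cauchy–Schwarz in $\tau$, we have $X_j\subset C_tL^2$ and $Z^\gamma_j\subset C_tH^{\alpha\gamma}$. Note that $\alpha\delta=2\alpha-3/2$.

From now on $\gamma\in(0,\delta)$ is fixed, and $\varepsilon$ is small compared with $\delta-\gamma$.

**Lemma 4.** $\ \|G_i\pi\theta F\|_{Z_i^\gamma}\lesssim\sup_\mu\mu^{-1/2}\|P_\mu F\|_2$.

*Proof.* Normalize the right side to $1$. Then $\|P_\mu(\theta F)\|_2\lessapprox\mu^{1/2}$, so $\|P_\mu G_i\pi\theta F\|_{X_i}\lessapprox\mu^{-1/2}$. Lemma 2 gives $\|P_\mu G_i\pi\theta F\|_4\lessapprox\mu^{1/4-\delta/2}$. Both bounds suffice because $\gamma<\delta\le\frac12$. ∎

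**Lemma 5.** *We have $\|P_\mu(vv')\|_2\lesssim\mu^{1/2}\|v\|_{Z_1^0}\|v'\|_{Z_2^0}$. Hence the bilinear map*
$$\mathsf B(v,w)_i=G_i\pi\theta(v_1w_2)$$
*is bounded from $Z^0\times Z^0$ to $Z^\gamma$.*

*Proof.* Normalize both norms to $1$, and expand $vv'=\sum P_\lambda v\,P_{\lambda'}v'$. If $\lambda\lesssim\mu$, only $\lambda'\lesssim\mu$ contributes. These terms sum to at most $\sum(\lambda\lambda')^{1/4}\lesssim\mu^{1/2}$.

If $\lambda\gg\mu$, only $\lambda'\sim\lambda$ contributes. Since $\#S_\mu\lesssim\mu^5$, the Hausdorff–Young inequality shows that $P_\mu$ has norm $O(\mu^{5/4})$ from $L^{4/3}$ to $L^2$, and from $L^2$ to $L^4$. We have $\|Q_1P_\lambda v\|_2\lesssim\lambda^{-1}$, and hence $\|Q_1P_\lambda v\|_4\lesssim\lambda^{1/4}$. The same bounds hold for $Q_2P_{\lambda'}v'$. So each product in (2.3) has $L^{4/3}$ norm $O(\lambda^{-1}\lambda^{1/4})$. These terms sum to
$$\lesssim\mu^{5/4}\sum_{\lambda\gg\mu}\lambda^{-3/4}\lesssim\mu^{1/2}.$$
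The statement about $\mathsf B$ follows from Lemma 4. ∎

## 4. The stochastic terms

Let $\Pi_k$ be the projection onto the $k$th Wiener chaos. Let $\hat\xi_j(\zeta)$ denote the Fourier coefficients of $\mathbf 1_{[0,1]}(t)\xi_j$. We use four standard facts.

**(G1)** By the Itô isometry, $\mathbb E|\sum h(\zeta)\hat\xi_j(\zeta)|^2\lesssim\sum|h(\zeta)|^2$.

**(G2)** Let $A_\eta$ lie in the first chaos and $A'_{\eta'}$ in the $k$th. Suppose that $\mathbb E|\sum hA|^2\le\sum w|h|^2$ and $\mathbb E|\sum hA'|^2\le\sum w'|h|^2$ for all $h$. Then
$$\mathbb E\Big|\sum h(\eta,\eta')\,\Pi_{k+1}(A_\eta A'_{\eta'})\Big|^2\le(k+1)\sum w(\eta)w'(\eta')|h(\eta,\eta')|^2.$$
Indeed, the top chaos of a product corresponds to the symmetrized tensor product [J, Chapter 4], and operator norms multiply under Hilbert tensor products.

**(G3)** On a fixed finite sum of chaoses, all $L^p(\mathbb P)$ norms with $2\le p<\infty$ are equivalent [J, Theorem 5.10]. By Minkowski's inequality this also holds for Hilbert-valued variables. Combining it with Bernstein's inequality $\|P_\mu f\|_\infty\lesssim\mu^{5/p}\|P_\mu f\|_p$, with $p$ large, gives for such fields
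$$\|P_\mu f\|_\infty\lessapprox\sup_{t,x}\big(\mathbb E|P_\mu f(t,x)|^2\big)^{1/2}.$$

**(G4)** A centered Gaussian $d_1\times d_2$ matrix $A$ satisfies $\mathbb P(\|A\|\ge t)\le(d_1+d_2)e^{-t^2/2\sigma^2}$, where $\sigma^2=\max(\|\mathbb EAA^*\|,\|\mathbb EA^*A\|)$ [T, Theorem 1.5]. Applying (G1) to each row and column, a matrix $A(\zeta,\eta)=h(\zeta,\eta)\hat\xi_j(\zeta-\eta)$ indexed by $S_\mu\times S_\nu$ therefore satisfies
$$\|A\|^2\lessapprox\sup_\eta\sum_\zeta|h|^2+\sup_\zeta\sum_\eta|h|^2.$$

Define
$$\Psi_j=G_j\pi(\mathbf 1_{[0,1]}\xi_j),\qquad V_j=G_j\pi\theta\,\Pi_2(\Psi_1\Psi_2),\qquad U_j=G_j\pi\theta\,\Pi_3(\Psi_1V_2+\Psi_2V_1),$$
and put $Y_j=V_j+U_j$. These fields are real, continuous, supported in $0\le t\le2$, and jointly stationary in $x$. On $[0,\frac12]$, the fields $\Psi_j$ and $V_j$ agree with those of Section 1.

We say that a field $f$ in the chaoses of order at most three has *type $(j,a)$* if, for all $h$,
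$$\mathbb E\Big|\sum h(\zeta)\hat f(\zeta)\Big|^2\lesssim\sum\langle\zeta\rangle^{-2a+C\varepsilon}g_j(\zeta)^2|h(\zeta)|^2.$$
For such $f$ and any $E\subset S_\lambda$, (G3) gives
$$\|P_Ef\|_\infty\lessapprox\lambda^{-1-a}\Big(\sum_Em_j^{-2}\Big)^{1/2}.\tag{4.1}$$
In particular,
$$\|P_\lambda f\|_\infty\lessapprox\lambda^{1-\delta-a},\qquad\|Q_jP_\lambda f\|_\infty\lessapprox\lambda^{1/2-\delta-a}.\tag{4.2}$$
For $r>-3/2$, Cauchy–Schwarz in $\tau$ also gives
$$\|P_\lambda f\|_{C_tH^r}^2\lesssim\log(2\lambda)\sum_{S_\lambda}(1+|n|)^{2r}m_j|\hat f|^2\lessapprox\lambda^{D-2-2a+2r/\alpha}.$$
Hence
$$f\text{ has bounded moments in }C_tH^r\text{ for }r<(1+a)\alpha-\tfrac32.\tag{4.3}$$

**Lemma 6.** *The fields $\Psi_j$, $V_j$, $U_j$ have types $(j,0)$, $(j,\frac12)$, $(j,1)$ respectively. Consequently $Y_j$ has type $(j,\frac12)$.*

*Proof.* For $\Psi_j$ use (G1). It remains to prove the following claim: if $f$ lies in the $k$th chaos and has type $(j',a)$ with $a\in\{0,\frac12\}$, then $G_i\pi\theta\,\Pi_{k+1}(\Psi_jf)$ has type $(i,a+\frac12)$.

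By (G2) and the boundedness of multiplication by $\theta$, it suffices to show that for $\zeta\in S_\mu$,
$$\sum_{\eta+\eta'=\zeta}(\langle\eta\rangle\langle\eta'\rangle)^{C\varepsilon}\,g_j(\eta)^2\,\langle\eta'\rangle^{-2a}g_{j'}(\eta')^2\lessapprox\mu^{-1-2a}.$$
Let $\lambda$ be the dyadic size of the smaller of $\langle\eta\rangle$ and $\langle\eta'\rangle$.

If $\lambda\lesssim\mu$, the larger is $\sim\mu$, and Lemma 1 bounds the contribution by
$$\lessapprox\mu^{-2}\lambda^{-2-2a}\lambda^{D-1}=\mu^{-2}\lambda^{1-2a-2\delta}\lesssim\mu^{-1-2a}.$$
If $\lambda\gg\mu$, (2.4) bounds it by $\lessapprox\lambda^{-4-2a}\lambda^{D-2}\le\lambda^{-2-2a}$. Summing over $\lambda$ proves the claim. ∎

**Lemma 7.** *Let $f$ and $f'$ have types $(j,a)$ and $(j',a')$, where $(a,a')=(0,1)$ or $(\frac12,\frac12)$. Then $\|P_\mu(ff')\|_2\lessapprox\mu^{1-\delta}$.*

*Proof.* By (4.2), the terms $P_\lambda f\,P_{\lambda'}f'$ with $\lambda,\lambda'\lesssim\mu$ contribute $\lessapprox\mu^{1-\delta}$.

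Let $\lambda\sim\lambda'$ with $\lambda\gg\mu$. Partition $S_\lambda$ into the $O(\log^2\lambda)$ sets
$$E(L_1,L_2)=\{\eta\in S_\lambda:\ L_k\le m_k(\eta)+\mu<2L_k,\ k=1,2\},$$
with $L_1,L_2\ge\mu$ dyadic. Partition $S_{\lambda'}$ in the same way. By (2.1), nonempty pieces have $L_{\max}\sim\lambda$, and two pieces can contribute to $P_\mu$ only if $L_k\sim L_k'$ for $k=1,2$.

For each spatial frequency, $E(L_1,L_2)$ contains $O(L_{\min})$ values of $\tau$. It follows that
$$\sum_{E(L_1,L_2)}m_k^{-2}\lesssim\lambda^D\mu\,L_{\min}L_k^{-2}.$$
Indeed, if $L_k\ge2\mu$ then $m_k\ge L_k/2$. If $L_k=\mu$, the right side equals $\lambda^D$ and we use (2.1).

By (4.1) and $a+a'=1$, each interacting pair of pieces contributes
$$\lessapprox\lambda^{-3}\lambda^D\mu\,\frac{L_{\min}}{L_1L_2}\sim\mu\lambda^{-2\delta}.$$
The sum over all pairs and over $\lambda\gg\mu$ is $\lessapprox\mu^{1-2\delta}$. ∎

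**Lemma 8.** $\ \|P_\mu\Pi_1(\Psi_jV_{j'})\|_2\lessapprox\mu^{1-\delta}$.

*Proof.* For deterministic $f$ put $\Sigma_lf=\mathbb E[\Psi_j\,G_{j'}\pi(\Psi_lf)]$. The deterministic operators $\Sigma_l$ commute with spatial translations, and Wick's formula gives
$$\Pi_1(\Psi_jV_{j'})=\Sigma_1(\theta\Psi_2)+\Sigma_2(\theta\Psi_1).$$

Let $f$ and $\phi=P_\mu\phi$ be unit vectors in $L^2$ with the same single spatial frequency $n_0$, so that $|n_0|^\alpha<2\mu$. Write $(\Sigma_lf,\phi)=\mathbb E\,(G_{j'}\pi(\Psi_lf),\Psi_j\phi)$. Plancherel's theorem, Cauchy–Schwarz and (G1) give
$$|(\Sigma_lf,\phi)|\lesssim\sum_\zeta(\mu\langle\zeta\rangle)^{3\varepsilon}g_{j'}(\zeta)\sqrt{A(\zeta)B(\zeta)},\qquad A=g_l^2*|\hat f|^2,\quad B=g_j^2*|\hat\phi|^2.$$

For $\lambda\gg\mu$ we have $\sum_{S_\lambda}A\lesssim\lambda^{D-2}$ by (2.1), and $\sum_{S_\lambda}g_{j'}^2B\lesssim\lambda^{D-6}$ by (2.4). So $S_\lambda$ contributes $\lessapprox\lambda^{D-4}$, which is summable.

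For the remaining $\zeta$ we claim that, for all $\eta$ and $k\in\{1,2\}$,
$$\sum_{\langle\zeta\rangle\lesssim\mu}g_{j'}(\zeta)\,g_k(\zeta-\eta)^2\lesssim(1+\mu/\langle\eta\rangle)^{1/\alpha}.$$
To see this, let $\lambda\lesssim\mu$ be the dyadic size of the smaller of $\langle\zeta\rangle$ and $\langle\zeta-\eta\rangle$. Lemma 1 bounds that part of the sum by $\lambda^{D-4}\log^2(2\lambda)$ times the right side.

Hence $\sum g_{j'}B\lesssim1$ and $\sum g_{j'}A\lesssim\mu^{1/\alpha}/(1+|n_0|)$, both sums being over $\langle\zeta\rangle\lesssim\mu$. By Cauchy–Schwarz, the squared norm of $P_\mu\Sigma_l$ on functions of spatial frequency $n_0$ is $\lessapprox\mu^{1/\alpha}/(1+|n_0|)$. Therefore
$$\mathbb E\|P_\mu\Sigma_l(\theta\Psi_{l'})\|_2^2\lessapprox\mu^{1/\alpha}\sum_{|n_0|^\alpha<2\mu}(1+|n_0|)^{-1-2\alpha}\lessapprox\mu^{D-2}=\mu^{2-2\delta}.$$
Higher moments follow from (G3). ∎

The next lemma removes the decay assumption on $\mathsf R$.

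**Lemma 9.** *There is a deterministic real function $e(t)$, supported in $[0,1]$ and equal to $\mathbb E[\Psi_1\Psi_2]$ on $[0,\frac12]$, such that $\|P_\mu e\|_2\lessapprox\mu^{1-2\delta}$.*

*Proof.* For $0\le t\le\frac12$,
$$\mathbb E[\Psi_1\Psi_2]=\sum_n\frac{|\chi(n)|^2\mathsf R(n)}{\omega_1\omega_2}\int_0^t\sin(s\omega_1)\sin(s\omega_2)\,ds.$$
So we may take
$$e=\sum_n\frac{|\chi(n)|^2\mathsf R(n)}{2\omega_1\omega_2}\big(k_{\omega_1-\omega_2}-k_{\omega_1+\omega_2}\big).$$
There are $O(\lambda^D)$ frequencies with $1+|n|^\alpha\sim\lambda$, and for these $1+|\omega_1\pm\omega_2|\sim\lambda$. By (2.5), $\|P_\mu k_{\omega_1\pm\omega_2}\|_2$ is always $O(\lambda^{-1})$, and it is $O(\mu^{1/2}\lambda^{-2})$ if $\lambda\ge C\mu$. Hence
$$\|P_\mu e\|_2\lessapprox\sum_{\lambda<C\mu}\lambda^{D-3}+\mu^{1/2}\sum_{\lambda\ge C\mu}\lambda^{D-4+2\varepsilon}\lessapprox\mu^{1-2\delta}.\qquad∎$$

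Now set
$$F=e+\theta\Big(Y_1Y_2+\sum_j\big[\Pi_1(\Psi_jV_{j'})+\Psi_jU_{j'}\big]\Big),\qquad\mathsf a_i=G_i\pi F.$$

**Proposition 10.** *All moments of $\|\mathsf a\|_{Z^\gamma}$ are bounded.*

*Proof.* Lemmas 6–9 give $\|P_\mu F\|_2\lessapprox\mu^{1-\delta}$, so $\|P_\mu\mathsf a_i\|_{X_i}\lessapprox\mu^{-\delta}$. By stationarity in $x$,
$$\mathbb E|P_\mu\mathsf a_i(t,x)|^2=\mathbb E\|P_\mu\mathsf a_i(t)\|_{L^2_x}^2\lesssim\mathbb E\|P_\mu\mathsf a_i\|^2_{X_i}.$$
Since $\mathsf a_i$ has chaos order at most six, (G3) gives $\|P_\mu\mathsf a_i\|_\infty\lessapprox\mu^{-\delta}$. Now sum over $\mu$. ∎

## 5. The random linear operator

**Proposition 11.** *The operator*
$$(\mathsf Lv)_i=G_i\pi\theta\sum_j(\Psi_j+Y_j)v_{j'}$$
*maps $X_1\times X_2$ to $Z^\gamma$, and all moments of its norm are bounded.*

*Proof.* **The terms with $Y_j$.** By (4.2) with $a=\frac12$, the variable
$$M_Y=\sum_\lambda\big(\lambda^{-1/2}\|P_\lambda Y_j\|_\infty+\|Q_jP_\lambda Y_j\|_\infty\big)$$
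has bounded moments. Let $\|v\|_{X_{j'}}=1$. For $\lambda\lesssim\mu$ we use $\|P_\lambda Y_j\cdot v\|_2\le\|P_\lambda Y_j\|_\infty$. For $\lambda\gg\mu$, (2.3) gives
$$\|P_\mu(P_\lambda Y_j\cdot v)\|_2\lesssim\|Q_jP_\lambda Y_j\|_\infty+\lambda^{-1}\|P_\lambda Y_j\|_\infty.$$
Thus $\|P_\mu(Y_jv)\|_2\lesssim M_Y\mu^{1/2}$, and Lemma 4 applies.

**The terms with $\Psi_j$.** We absorb $\theta$ into $v$ and consider the blocks
$$\mathcal Tv=P_\mu G_i\pi(P_\lambda\Psi_j\cdot P_\nu v),\qquad N=\max(\lambda,\mu,\nu).$$
We prove that
$$\|\mathcal T\|_{X_{j'}\to X_i}\lessapprox N^{-\delta},\qquad\|\mathcal T\|_{X_{j'}\to L^4}\lessapprox\mu^{1/4}N^{-\delta/2}.\tag{5.1}$$
Since $\gamma<\delta$, summing (5.1) over $\lambda,\mu,\nu$ proves the proposition.

Give the input the norm of $X_{j'}$ and the output the norm $\|m_i^b\hat{\,\cdot\,}\|_{\ell^2}$. Then $\mathcal T$ has matrix $h_b(\zeta,\eta)\hat\xi_j(\zeta-\eta)$, supported on $\zeta\in S_\mu$, $\zeta-\eta\in S_\lambda$, $\eta\in S_\nu$, where
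$$|h_b(\zeta,\eta)|\lessapprox\frac1{\mu\lambda\;m_i(\zeta)^{1-b}\,m_j(\zeta-\eta)\,m_{j'}(\eta)}.$$

*Case 1: $\lambda\gg\mu$.* Here $N\sim\lambda$. Take $b=1$. By (2.4) and (2.2) respectively,
$$\sum_\eta|h_1|^2\lessapprox\mu^{-2}\lambda^{D-4},\qquad\sum_\zeta|h_1|^2\lessapprox\mu^{D-1}\lambda^{-4}.$$
Both right sides are at most $\mu^{-1}\lambda^{-2\delta}$. By (G4), $\|\mathcal T\|_{X_{j'}\to X_i}\lessapprox\mu^{-1/2}\lambda^{-\delta}$. Together with Lemma 2, this gives (5.1).

In the remaining cases $\lambda\lesssim\mu$, so $N\sim\mu$. The first bound in (5.1) then follows from (4.2):
$$\|\mathcal T\|_{X_{j'}\to X_i}\lesssim\mu^{-1+\varepsilon}\|P_\lambda\Psi_j\|_\infty\lessapprox\mu^{-\delta}.$$
If $\alpha=1$, then $\delta=\frac12$, and Lemma 2 turns this into the second bound. So we may assume $\alpha<1$, and only the $L^4$ bound remains.

*Case 2: $\lambda\lesssim\mu$ and $\lambda\lesssim\nu$.* Take $b=\frac12$ and apply Lemma 1, with $\zeta-\eta\in S_\lambda$ as summation variable. Both $\sum_\zeta|h_{1/2}|^2$ and $\sum_\eta|h_{1/2}|^2$ are
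$$\lessapprox(\mu\lambda)^{-2}\lambda^{D-1}\lesssim\mu^{-1-2\delta}.$$
By (G4) and Lemma 2, $\|\mathcal T\|_{X_{j'}\to L^4}\lessapprox\mu^{1/4-3\delta/2}$.

*Case 3: $\lambda\gg\nu$, so that $\lambda\sim\mu$.* Take $b=0$. By Lemma 3, one of the three modulations in $h_0$ is $\gtrsim\nu$. We use the other two to sum over the time frequencies, by (2.1). This gives
$$\sup_\eta\sum_\zeta|h_0|^2+\sup_\zeta\sum_\eta|h_0|^2\lessapprox\mu^{D-4}\nu^{-2},\qquad\sum_{\zeta,\eta}|h_0|^2\lessapprox\mu^{D-4}\nu^{D-2}.$$
For the double sum, note that any two of the three time frequencies can serve as independent summation variables.

The first bound and (G4) give
$$\|\mathcal T\|_{X_{j'}\to L^2}\lessapprox\mu^{-\delta}\nu^{-1}.$$
Let $\phi_\eta$ be the Fourier exponentials, normalized in $X_{j'}$. Cauchy–Schwarz in $\eta$, followed by (G1), (G3) and the second bound, gives
$$\|\mathcal T\|_{X_{j'}\to L^\infty}\le\Big(\sum_\eta\|\mathcal T\phi_\eta\|_\infty^2\Big)^{1/2}\lessapprox\mu^{-\delta}\nu^{1-\delta}.$$
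Since $\|f\|_4^2\le\|f\|_2\|f\|_\infty$, we conclude that $\|\mathcal T\|_{X_{j'}\to L^4}\lessapprox\mu^{-\delta}$. This proves (5.1). ∎

## 6. Proof of Theorem A

It suffices to treat $r=\alpha\gamma$ with $\delta/2\le\gamma<\delta$.

**Step 1: removing the cutoff from the coefficients.** Let $\Xi(\chi)$ consist of:

- the fields $\Psi,V\in C_tH^{r-\alpha}$, $U\in C_tH^r$ and $\mathsf a\in Z^\gamma$;
- the operators $\mathsf L:Z^0\to Z^\gamma$, $\ \mathsf B:Z^0\times Z^0\to Z^\gamma$ and $\mathsf G=(G_i\pi\theta)_{i=1,2}:L^2\to Z^\gamma$.

By (4.3), Lemmas 4–6 and Propositions 10–11, all moments of $\|\Xi(\chi)\|$ are bounded when $\|\chi\|_*$ is bounded.

Suppose that $0<d=\|\chi'-\chi\|_*\le1$. The map
$$\sigma\mapsto\Xi\big(\chi+\sigma(\chi'-\chi)/d\big)$$
is a polynomial of bounded degree, and it is bounded in $L^p(\mathbb P)$ for $\sigma\in[0,1]$. By Lagrange interpolation its coefficients are bounded. Comparing $\sigma=0$ with $\sigma=d$ gives
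$$\|\Xi(\chi')-\Xi(\chi)\|_{L^p(\mathbb P)}\lesssim\|\chi'-\chi\|_*.$$

Every admissible sequence satisfies $\|\chi_\Lambda-1\|_*\to0$. Hence $\Xi(\chi_\Lambda)$ converges in every $L^p(\mathbb P)$ to a limit $\Xi(1)$ that does not depend on the sequence. Under the hypothesis of (b) we have $\|\chi_\Lambda-1\|_*\lesssim\Lambda^{-\alpha\varepsilon}$. Taking $p$ large, the Borel–Cantelli lemma then gives almost sure convergence.

**Step 2: the data.** Let $z_j$ be $\theta(t)$ times the solution of $L_jz=0$ with data $\pi y_j$. Since $\hat\theta$ decays rapidly,
$$\|\langle\zeta\rangle^{s/\alpha}m_j\hat z_j\|_{\ell^2}\lesssim\|\pi y\|_{\mathcal H^s}.$$
Because $s/\alpha>(D-1)/4$, Lemma 2 bounds $z$ in $Z^0\cap L^4\cap C_tH^s$. Note that $s>r$. Put
$$\mathsf b=\mathsf G(\mathbf 1_{t\ge0}\,z_1z_2)\in Z^\gamma.$$
Along an admissible sequence, $\pi_\Lambda y\to y$ in $\mathcal H^s$. So $z$ and $\mathsf b$ converge in these spaces.

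**Step 3: the fixed point.** Let $\mathcal D_Tv(t)=v(t)-v(t-T)$, with $0<T\le\frac12$. Bernstein's inequality in time gives $\|\mathcal D_TP_\mu v\|_4\le2\min(1,T\mu)\|P_\mu v\|_4$. Also $|1-e^{-iT\tau}|\le\min(2,T|\tau|)$. Therefore
$$\|\mathcal D_T\|_{Z^{\delta/2}\to Z^0}\lesssim T^{\delta/4}.$$
Consider the equation
$$w=\mathcal D_T\big[\mathsf a+\mathsf b+\mathsf L(z+w)+\mathsf B(z,w)+\mathsf B(w,z)+\mathsf B(w,w)\big].\tag{6.1}$$
Let $\mathsf M\ge1$ bound $\|z\|_{Z^0}$ and the norms of $\mathsf a,\mathsf b,\mathsf L,\mathsf B$ with $\gamma=\delta/2$. If $T^{\delta/4}\mathsf M^2$ is smaller than a fixed constant, the right side of (6.1) is a contraction on the unit ball of $Z^0$.

The fixed point depends in a Lipschitz way on $(\mathsf a,\mathsf b,\mathsf L,\mathsf B,z)$. Since $\mathcal D_T$ is bounded on $Z^\gamma$, equation (6.1) shows that $w\in Z^\gamma$, with locally Lipschitz dependence in that norm too.

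**Step 4: identification with the Galerkin solution.** Let $\chi$ be finitely supported. If $w$ is real and supported in $0\le t\le3$, then every source inside the bracket in (6.1) is supported in $[0,1]$. The bracket is then supported in $[0,2]$, and the right side of (6.1) is real and supported in $[0,3]$. Iterating from $w=0$ shows that the fixed point has these properties. In particular, $\mathcal D_T$ leaves the bracket unchanged on $[0,T]$.

Put $v=z+w$ and $u=\Psi+V+U+v$. On $[0,T]$ we have
$$u_1u_2=\Pi_2(\Psi_1\Psi_2)+\Pi_3(\Psi_1V_2+\Psi_2V_1)+F+\sum_j(\Psi_j+Y_j)v_{j'}+v_1v_2.$$
The definitions and (6.1) therefore give $u_i=z_i+I_i\pi(\xi_i+u_1u_2)$ on $[0,T]$. This is the mild form of the finite-dimensional system (1.2), whose continuous solution is unique.

**Step 5: passage to the limit.** Let $\mathsf M$ be one plus the supremum, over $\|y\|_{\mathcal H^s}\le M$, of the norms in Step 3 for the limiting coefficients. Put $T=c\,\mathsf M^{-8/\delta}$ with $c$ small. Then $T$ has all negative moments and does not depend on the cutoff sequence.

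With probability tending to one, the coefficients at level $\Lambda$ are also bounded by $\mathsf M$. In case (b), this holds almost surely for all large $\Lambda$. Steps 3 and 4 now show that $u_\Lambda$ exists on $[0,T]$ and that $w_\Lambda$ converges in $Z^\gamma\subset C_tH^r$. Together with Steps 1 and 2, this proves (a) and (b).

The convergence in (c) follows from $\pi_\Lambda(u_{1,\Lambda}u_{2,\Lambda})=L_j(u_{j,\Lambda}-\Psi_{j,\Lambda})$. The Lipschitz dependence on $y$ follows from Steps 2 and 3. ∎

## 7. Divergence for $\alpha\le3/4$

In this section $0<\alpha\le3/4$ and the noises are independent. Hats now denote spatial Fourier coefficients.

### Proof of Theorem B

Write $y_j=(y_{j,0},y_{j,1})$ and
$$d_n^2=\sum_j\big(\omega_j(n)^2|\hat y_{j,0}(n)|^2+|\hat y_{j,1}(n)|^2\big).$$
We construct $E_\Lambda$ inductively, starting from $E_0=\emptyset$. We show that the event in the theorem has probability at least $1-2/\Lambda$ whenever $\sum d_n^2\le\Lambda^2$.

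**Step 1: choice of modes.** Let $B=\{|n|\le R\}$ contain $E_{\Lambda-1}$, with $R\ge\Lambda$. Fix an integer $\ell>2R$. We take $E_\Lambda=B\cup A$, where $A$ is a finite symmetric subset of
$$\mathcal A=(\ell,0,0)+2\ell\,\mathbb Z^3.$$
Suppose $n_1+n_2+n_3=0$ with all $n_k\in E_\Lambda$. Then either all three lie in $B$, or one is zero and the other two lie in $A$.

Put $p_j=\hat u_j(t,0)$, and $v_{j,n}=\hat u_j(t,n)$ for $n\in A$. The equations for the nonzero modes in $B$ involve only modes in $B$. The other equations are
$$\ddot v_{j,n}+\omega_j^2v_{j,n}=f_n+\dot\beta_{j,n},\qquad f_n=p_2v_{1,n}+p_1v_{2,n},\tag{7.1}$$
$$\ddot p_j+p_j=H+\sum_{n\in B}\hat u_1(n)\hat u_2(-n)+\dot\beta_{j,0},\qquad H=\sum_{n\in A}v_{1,n}\bar v_{2,n}.\tag{7.2}$$
Let $\rho$ be the first time at which some mode in $B$ has modulus $2\Lambda$. Since (7.1) is linear in $v$, the solution does not blow up at or before time $\rho$.

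The free evolution of each mode is bounded by $\Lambda$. Choose $T=T_\Lambda\le1/\Lambda$ so small that:

- $4\Lambda^2\,\#B\,T^2\le\frac14$;
- with probability at least $1-1/\Lambda$, the stochastic convolutions of all modes in $B$ stay below $\frac14$ on $[0,T]$.

On that event, the nonzero modes in $B$ stay below $\Lambda+\frac12$ up to time $T\wedge\rho$. The choice of $T$ does not depend on $A$. It therefore suffices to choose $A$ so that $\mathbb P(\rho>T)\le1/\Lambda$.

Let $\kappa\ge1$. Because $\alpha\le3/4$, the series $\sum_{\mathcal A}(2\omega_1^2\omega_2^2)^{-1}$ diverges, while its terms tend to zero. So there are finite symmetric sets $A_N\subset\mathcal A\cap\{|n|\ge N\}$ such that
$$\sum_{n\in A_N}\frac1{2\omega_1^2\omega_2^2}\longrightarrow\kappa\qquad(N\to\infty).\tag{7.3}$$

**Step 2: averaging the high modes.** Take $A=A_N$. Replace $p_j$ by $p_j(t\wedge\rho)$, and let $v_{j,n}$ solve (7.1) with these coefficients on all of $[0,T]$. This changes nothing on the event $\{\rho>T\}$. Put
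$$q=\frac{c_1^2p_1-c_2^2p_2}{c_1^2-c_2^2}.$$
We claim that, for fixed $\kappa$ and fixed smooth $\varphi$ vanishing near $T$,
$$\epsilon_N:=\int_0^T\varphi\,(H-\kappa tq)\,dt\longrightarrow0\quad\text{in }L^1(\mathbb P),\tag{7.4}$$
uniformly in the data.

Write $\lambda_n=|n|^\alpha$ and $b_n=\omega_1^2-\omega_2^2=(c_1^2-c_2^2)\lambda_n^2$. By (7.3), $\sum_{A_N}\lambda_n^{-k}\to0$ for every $k>4$. Let $\psi_{j,n}$ solve (7.1) with $f_n=0$ and zero data. We now drop the index $n$. Since $|p_j|\le2\Lambda$, Duhamel's formula and Gronwall's inequality give, in the norm of $L^2(\mathbb P)$ and uniformly in $t\le T$,
$$\lambda\|v_j\|+\|\dot v_j\|\lesssim1,\qquad\lambda\|v_j-\psi_j\|+\|\dot v_j-\dot\psi_j\|\lesssim\lambda^{-1}+d.\tag{7.5}$$

Define
$$W=\dot v_1\bar v_2-v_1\dot{\bar v}_2,\qquad\mathcal E=2\dot v_1\dot{\bar v}_2+(\omega_1^2+\omega_2^2)v_1\bar v_2.$$
Since the noises are independent, Itô's formula has no correction terms, and
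$$dW=(-b\,v_1\bar v_2+\mathcal F)\,dt+d\mathcal M,\qquad d\mathcal E=(bW+\mathcal F')\,dt+d\mathcal M',$$
where
$$\mathcal F=p_1|v_2|^2-p_2|v_1|^2+(p_2-p_1)v_1\bar v_2,\qquad\mathcal F'=2(f\dot{\bar v}_2+\dot v_1\bar f),$$
$$d\mathcal M=\bar v_2\,d\beta_1-v_1\,d\bar\beta_2,\qquad d\mathcal M'=2(\dot{\bar v}_2\,d\beta_1+\dot v_1\,d\bar\beta_2).$$
Two integrations by parts yield
$$\begin{aligned}\int\varphi\,v_1\bar v_2\,dt={}&\frac1b\Big(\int\varphi\mathcal F\,dt+(\varphi W)(0)+\int\varphi\,d\mathcal M\Big)\\&-\frac1{b^2}\Big(\int(\ddot\varphi\,\mathcal E+\dot\varphi\,\mathcal F')\,dt+(\dot\varphi\,\mathcal E)(0)+\int\dot\varphi\,d\mathcal M'\Big).\end{aligned}$$
Sum this identity over $A_N$. By (7.5), the following contributions tend to zero in $L^1(\mathbb P)$.

- The boundary terms are $O(\sum\lambda_n^{-3}d_n^2)$.
- The $\mathcal F'$ terms are $O(\sum\lambda_n^{-5})$.
- The martingales belonging to different pairs $\{n,-n\}$ are orthogonal. So their sum has second moment $O(\sum\lambda_n^{-6})$.
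- Replacing $v$ by $\psi$ in $\mathcal F$ and $\mathcal E$ costs $O(\sum(\lambda_n^{-5}+\lambda_n^{-4}d_n))$.
- The resulting quadratic expressions in $\psi$ are independent for different pairs $\{n,-n\}$. The $p_j$ are bounded and do not depend on $n$. So replacing these expressions by their means costs $O((\sum\lambda_n^{-8})^{1/2})$.

The means of $\psi_1\bar\psi_2$ and $\dot\psi_1\dot{\bar\psi}_2$ vanish, and $\mathbb E|\psi_j(t)|^2=t/(2\omega_j^2)+O(\lambda^{-3})$. Up to a vanishing error, $\int\varphi H\,dt$ therefore equals
$$\int\varphi(t)\,t\sum_{n\in A_N}\frac1{2\omega_1^2\omega_2^2}\cdot\frac{\omega_1^2p_1-\omega_2^2p_2}{b_n}\,dt.$$
Since $\omega_j^2/b_n\to c_j^2/(c_1^2-c_2^2)$ as $|n|\to\infty$, (7.3) gives (7.4).

**Step 3: instability.** The coefficients of $p_1$ and $p_2$ in $q$ sum to one. So before time $\rho$, (7.2) gives
$$d\dot q=(H+J)\,dt+d\beta.$$
Here $\beta$ is a fixed nonzero multiple of a real Brownian motion, and $|J|+|q|\le C$. The constant $C$ is independent of $\kappa$, $N$ and the data.

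Let $\mathrm{Ai}$ be the Airy function. It satisfies $\mathrm{Ai}''(t)=t\,\mathrm{Ai}(t)$ and $\mathrm{Ai}(0)\ne0$, and it decays exponentially at $+\infty$ together with its derivative. Take
$$\varphi(t)=\theta(t/T)\,\mathrm{Ai}(\kappa^{1/3}t).$$
For large $\kappa$,
$$\int_0^T\big(|\ddot\varphi-\kappa t\varphi|+|\varphi|\big)\,dt\lesssim\kappa^{-1/3},\qquad\int_0^T\varphi^2\,dt\gtrsim\kappa^{-1/3}.$$
Let $a_0=\dot\varphi(0)q(0)-\varphi(0)\dot q(0)$, which is deterministic. On $\{\rho>T\}$, testing the equation for $q$ against $\varphi$ gives
$$\Big|\int_0^T\varphi\,d\beta-a_0\Big|=\Big|\int_0^T\big[(\ddot\varphi-\kappa t\varphi)q-\varphi J\big]dt-\epsilon_N\Big|\le C\kappa^{-1/3}+|\epsilon_N|.$$
The variable $\int_0^T\varphi\,d\beta$ is Gaussian with standard deviation $\gtrsim\kappa^{-1/6}$. Hence
$$\mathbb P(\rho>T)\le C\kappa^{-1/6}+\mathbb P\big(|\epsilon_N|>\kappa^{-1/3}\big).$$
Choose $\kappa$ large, and then $N$ large, so that the right side is at most $1/\Lambda$. Setting $E_\Lambda=B\cup A_N$ completes the construction.

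Finally, convergence in probability in $C([0,T];\mathcal D')$ for some random $T>0$ would make the suprema of the spatial means on $[0,T]$ bounded in probability. Since $T_\Lambda\to0$, this is impossible. ∎

### Projections onto balls

**Proposition 12.** *Let $\chi_\Lambda=\mathbf 1_{|n|\le\Lambda}$ and $\Gamma_\Lambda=\Psi_{1,\Lambda}V_{2,\Lambda}+\Psi_{2,\Lambda}V_{1,\Lambda}$. For every nonzero $\varphi\in C_c^\infty(0,1)$,*
$$\mathbb E\Big|\int\varphi(t)\,\hat\Gamma_\Lambda(t,0)\,dt\Big|^2\longrightarrow\infty.$$

*Proof.* Let $\psi(s)=\int_0^s\sin(s-s')\,d\beta_{2,0}(s')$. By Wick's formula, the projection of the integral onto the first chaos of $\beta_{2,0}$ is $\sum_{|n|\le\Lambda}\int_0^1h_n(s)\psi(s)\,ds$, where
$$h_n(s)=\int_s^1\varphi(t)\frac{\sin((t-s)\omega_2)}{\omega_2}\Big[\frac{s\cos((t-s)\omega_1)}{2\omega_1^2}+\frac{\sin((t-s)\omega_1)-\sin((t+s)\omega_1)}{4\omega_1^3}\Big]dt.$$
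The bracket is the covariance of the $n$th mode of $\Psi_1$ at times $s\le t$.

For $n\neq0$, the frequencies $\omega_2\pm\omega_1$ have size $\sim|n|^\alpha$. Integrating by parts in $t$ gives
$$h_n(s)=\frac{s\varphi(s)}{2\omega_1^2(\omega_2^2-\omega_1^2)}+O(|n|^{-5\alpha}).$$
The coefficients of $s\varphi(s)$ have one sign and size $|n|^{-4\alpha}$. Their sum diverges and dominates the sum of the errors. Since $\int s\varphi(s)\psi(s)\,ds$ has positive variance, the result follows. ∎

## References

[Bo1] J. Bourgain, *Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations I*, Geom. Funct. Anal. 3 (1993), 107–156.

[Bo2] J. Bourgain, *Invariant measures for the 2D-defocusing nonlinear Schrödinger equation*, Comm. Math. Phys. 176 (1996), 421–445.

[Br] B. Bringmann, *Invariant Gibbs measures for the three-dimensional wave equation with a Hartree nonlinearity II: Dynamics*, arXiv:2009.04616.

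[DD] G. Da Prato and A. Debussche, *Strong solutions to the stochastic quantization equations*, Ann. Probab. 31 (2003), 1900–1916.

[DNY] Y. Deng, A. Nahmod and H. Yue, *Random tensors, propagation of randomness, and nonlinear dispersive equations*, Invent. Math. 228 (2022), 539–686.

[GKO] M. Gubinelli, H. Koch and T. Oh, *Paracontrolled approach to the three-dimensional stochastic nonlinear wave equation with quadratic nonlinearity*, arXiv:1811.07808.

[J] S. Janson, *Gaussian Hilbert Spaces*, Cambridge University Press, 1997.

[K] C. Kaneshiro, *A new proof of the abstract random tensor estimate by Deng, Nahmod, and Yue*, arXiv:2512.02250.

[OWZ] T. Oh, Y. Wang and Y. Zine, *Three-dimensional stochastic cubic nonlinear wave equation with almost space-time white noise*, arXiv:2106.11803.

[S] J. Shatah, *Normal forms and quadratic nonlinear Klein–Gordon equations*, Comm. Pure Appl. Math. 38 (1985), 685–696.

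[T] J. A. Tropp, *User-friendly tail bounds for sums of random matrices*, Found. Comput. Math. 12 (2012), 389–434.

[Z1] G. Zhao, *Color–phase separation for mixed random operators in two-speed stochastic Klein–Gordon systems*, arXiv:2604.21884.

[Z2] G. Zhao, *Random tensor estimates and deterministic diagonal resolutions for mixed paracontrolled operators*, arXiv:2606.16662.

[Z3] G. Zhao, *A singular stochastic wave–Klein–Gordon system with rough Gaussian forcing and distinct propagation speeds*, arXiv:2607.10813.
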